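\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Transportation to the zero set of the hyperbolic Gaussian analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the zeroes of the hyperbolic Gaussian analytic function of intensity $L$ are an equivariant perturbation of a lattice, with displacement tail $\exp(-ce^{\min(L,1)R})$. The exponent is optimal, and the result answers a question of Sodin. We also prove that the gradient flow of the random potential divides the disc into bounded basins of equal area. We find the order of the logarithmic tail for the diameter of a basin, and the exact logarithmic asymptotics for the distance from a point to its sink.
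\end{abstract}
\maketitle

\section{Introduction and statement of results}
Give the unit disc $\D$ the metric $2|dz|/(1-|z|^2)$ of curvature $-1$. Distances $d$, areas $|\cdot|$, gradients and Laplacians refer to this metric. For $L>0$ the hyperbolic Gaussian analytic function is
\[
f(z)=\sum_{n\ge0}\xi_n\sqrt{\beta_n}\,z^n,\qquad \beta_n=\binom{L+n-1}{n}\simeq(n+1)^{L-1},
\]
where the $\xi_n$ are independent standard complex Gaussians. Its covariance kernel is $(1-z\bar w)^{-L}$. For holomorphic $g$ write $\hat g=(1-|z|^2)^{L/2}g$. The law of the potential
\[
U=\log|\hat f|
\]
is invariant under automorphisms of $\D$. The zero set $Z$ of $f$ is almost surely simple and has $L/4\pi$ points per unit area on average; see \cite{HKPV}. Away from $Z$ we have $\Delta U=-L/2$.

We ask how far points must be moved to turn a uniform distribution into $Z$. For the Gaussian entire function, Sodin and Tsirelson \cite{ST} proved that the zeroes are a stationary perturbation of a lattice, with sub-Gaussian displacements. In his 2004 ECM lecture, Sodin asked for a hyperbolic counterpart \cite[end of Section 4]{S}. There are two new difficulties. Fuchsian groups are not amenable, so a matching cannot be made invariant by averaging. Also, the correlations of $\hat f$ are not square integrable when $L\le1$.

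Our first theorem gives the counterpart. Throughout, $\kappa=\min(L,1)$.

\begin{thm}\label{lattice}
Let $\Gamma$ be a cocompact torsion-free Fuchsian group, and let $\Lambda\subset\D$ be a discrete $\Gamma$-invariant set with $L/4\pi$ points per unit area.

(a) There is a bijection $\Psi:\Lambda\to Z$, which is a measurable $\Gamma$-equivariant function of $U$, such that for all $\lambda\in\Lambda$ and $R>0$,
\[
\P[d(\lambda,\Psi(\lambda))>R]\le C\exp(-ce^{\kappa R}).
\]

(b) For every random bijection $\Lambda\to Z$, this probability is at least $\exp(-CR^2e^{\kappa R})$ for large $R$.
\end{thm}

Sodin and Tsirelson also proposed an explicit transportation, in which each point follows the flow $\dot x=-\nabla U(x)$. The \emph{basin} of a zero consists of that zero and the points whose trajectories end there. Nazarov, Sodin and Volberg \cite{NSV} analysed the planar flow. They showed that the logarithmic tail has order $R(\log R)^{3/2}$ for the diameter of a basin, and order $R^{8/5}$ for the distance from a point to its sink. Related flows have been studied for Poisson points in Euclidean space \cite{CPPR} and on the sphere \cite{HPZ}. We know of no earlier theorem on the hyperbolic flow.

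Let $\mathcal B(x)$ be the basin containing $x$, and let $T(x)$ be its zero.

\begin{thm}\label{basins}
Let $L>0$. Almost surely every basin is bounded and has area $4\pi/L$, and the basins cover $\D$ up to a null set. As $R\to\infty$,
\[
-\log\P[\diam\mathcal B(0)>R]\simeq R\log^2R .
\]
\end{thm}

For the distance to the sink we obtain the constant as well as the order.

\begin{thm}\label{sink}
For every $L>0$,
\[
\lim_{R\to\infty}\frac{-\log\P[d(0,T(0))>R]}{R^{5/3}}=\frac35\left(\frac{9L^2}{2\pi^2}\right)^{1/3}.
\]
\end{thm}

\begin{rems}
1. By the Gauss--Bonnet theorem, a pair $(\Gamma,\Lambda)$ as in Theorem~\ref{lattice} exists exactly when $L$ is rational. Theorems~\ref{basins} and \ref{sink} have no such restriction.

2. For $L=1$, Theorem~\ref{lattice}(a) is sharp up to the constants; see \eqref{hole}. For other $L$ our upper and lower bounds differ by a factor $R$ or $R^2$ in the exponent. We have not identified a constant in Theorem~\ref{basins}.

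3. Our use of covariance determinants and of a length--area argument follows the strategy of \cite{NSV}. The constant in Theorem~\ref{sink} comes from estimating the determinants by a Green energy, which is largest for points on a geodesic.
\end{rems}

Section~\ref{key} contains two estimates for the probability that $f$ is small. Theorem~\ref{lattice} is proved in Section~\ref{seclattice}, independently of these estimates. Theorems~\ref{basins} and \ref{sink} are proved in Section~\ref{secflow}.

We write $B(x,r)$ for an open hyperbolic ball and $B_r=B(0,r)$, so that $|B_r|\simeq e^r$ for $r\ge1$. The notation $X\lesssim Y$ means $X\le CY$, and $X\simeq Y$ means that both inequalities hold. Constants may depend on $L$, $\Gamma$, $\Lambda$ and on parameters already fixed, but not on $R$.

\section{The key lemmas}\label{key}
Let $H$ be the Hilbert space with reproducing kernel $(1-z\bar w)^{-L}$, and let $k_w$ be the unit vector in the direction of the kernel at $w$. Put $b_w(z)=(z-w)/(1-\bar wz)$. Then
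\[
|b_w(z)|=\tanh\tfrac12d(z,w),\qquad |\langle k_z,k_w\rangle|=\cosh^{-L}\tfrac12d(z,w).
\]
Define the covariant derivative
\[
Dg=(1-|z|^2)^{L/2}\big((1-|z|^2)g'-L\bar zg\big).
\]
Away from the zeroes of $g$, the gradient of $|\hat g|$ has length $|Dg|/2$. An automorphism $\varphi$ acts unitarily on $H$ by $g\mapsto(\varphi')^{L/2}g\circ\varphi$, and this action composes $|\hat g|$ and $|Dg|$ with $\varphi$. We also set
\[
\psi(u)=-\log\tanh\frac{|u|}2,\qquad a=\frac2{\pi^2}.
\]
The expansion $\psi(u)=2\sum_{k\text{ odd}}e^{-k|u|}/k$ gives $\int_{\mathbb R}\psi=1/a$.

\begin{lemma}\label{det}
For distinct points $z_1,\dots,z_n$ let
\[
\mathcal E=\sum_{i\ne j}\psi(d(z_i,z_j)),\qquad \Sigma=\max_j\sum_ie^{-Ld(z_i,z_j)}.
\]
Then, for all $\eta_j>0$,
\begin{align*}
\P[|\hat f(z_j)|\le\eta_j\text{ for all }j]&\le(C\Sigma)^ne^{\mathcal E}\prod_j\eta_j^2,\\
\P[|Df(z_j)|\le\eta_j\text{ for all }j]&\le(C\Sigma)^ne^{2\mathcal E}\prod_j\eta_j^2 .
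\end{align*}
\end{lemma}

\begin{proof}
We first show that a finite Blaschke product $\Pi=\prod b_{w_i}$ satisfies
\begin{equation}\label{norm}
\|\Pi k_z\|^2\lesssim1+\sum_ie^{-Ld(z,w_i)}.
\end{equation}
By invariance take $z=0$, so that $k_z=1$. If $L\ge1$, then $\beta_n\ge1$ and $\|\Pi\|\le1$. If $L<1$, the identity $1/\beta_n=1+(1-L)\int_0^1(1-x^n)(1-x)^{L-2}dx$ gives the Carleson-type formula
\[
\|\Pi\|^2-1=\frac{1-L}\pi\int_\D(1-|\Pi|^2)(1-|z|^2)^{L-2}\,dx\,dy.
\]
Since $1-|\Pi|^2\le\sum(1-|b_{w_i}|^2)$, it is enough to treat one factor. For this we have
\[
\|b_w\|^2-1\le(1-|w|^2)^2\sum_{n\ge1}\frac{|w|^{2n-2}}{\beta_n}\lesssim(1-|w|^2)^L,
\]
which proves \eqref{norm}.

Consider the conditional variance of a linear functional of $f$, given some other functionals. It equals the supremum of the squared modulus of the first functional over unit vectors of $H$ annihilated by the others. Let $\Pi_j=\prod_{i<j}b_{z_i}$. Testing with $\Pi_jk_{z_j}$ shows that the variance of $\hat f(z_j)$, given the earlier values, is at least $|\Pi_j(z_j)|^2/(C\Sigma)$. Testing with $\Pi_j^2b_{z_j}k_{z_j}$ gives the bound $|\Pi_j(z_j)|^4/(C\Sigma)$ for $Df(z_j)$.

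A complex Gaussian of variance $v$ lies in a given Euclidean disc of radius $\eta$ with probability at most $\eta^2/v$. Since $\prod_j|\Pi_j(z_j)|^2=e^{-\mathcal E}$, successive conditioning proves both estimates.
\end{proof}

For the opposite bound we use strip coordinates
\[
z=\tanh(\zeta/2),\qquad\zeta=t+iy,\quad|y|<\pi/2,
\]
in which the metric is $|d\zeta|/\cos y$. The function $F(\zeta)=\cosh^{-L}(\zeta/2)f(z)$ has covariance $\cosh^{-L}((\zeta-\bar\omega)/2)$, so it is stationary in $t$. Moreover
\begin{equation}\label{strip}
U=\log|F|+\tfrac L2\log\cos y .
\end{equation}
Small ball probabilities of order $e^{-Cs^2}$ for such processes are studied in \cite{AILZ}. We need the constant per unit length.

\begin{lemma}\label{small}
For every $\eps>0$ there are $\ell>0$ and $0<w<1/2$ such that, for all large $s$,
\[
\P\Big[\sup_{0\le t\le\ell,\ |y|\le w}|F|\le e^{-s}\Big]\ge\exp\big(-(a+\eps)\ell s^2\big).
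\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the Blaschke product whose zeroes correspond to the points of $\delta\mathbb Z\cap[-A,\ell+A]$. Its degree $m$ is at most $(\ell+2A)/\delta+1$. On the segment $0\le t\le\ell$, $y=0$, monotonicity of $\psi$ gives $-\log|\Pi|\ge\frac2\delta\int_\delta^A\psi$. Choose $\delta$ small, then $A$ large, then $\ell$ large. We obtain $|\Pi|<e^{-m\theta}$ on the segment, where $1/\theta=(a+\eps/2)\ell$. The same bound holds on a compact neighbourhood $Q'\subset\D$ of the segment.

Suppose first that $L=1$, so that $H$ is the Hardy space. If $e_1,\dots,e_m$ is an orthonormal basis of $H\ominus\Pi H$, then the functions $e_i\Pi^p$, $p\ge0$, form an orthonormal basis of $H$. Hence $f=\sum\xi_{ip}e_i\Pi^p$ with independent standard Gaussian coefficients. For a suitable $c>0$, the conditions
\[
|\xi_{ip}|\le c\,(1+p)^{-2}e^{pm\theta-s}\quad\text{for all }i,p
\]
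imply $\sup_{Q'}|f|\le e^{-s}$. The logarithm of their probability is at least
\[
-2m\sum_{p\ge0}(s-pm\theta)_+-O(s\log s)=-s^2/\theta-O(s\log s).
\]

For general $L$, take a smaller compact neighbourhood $Q$ of the segment and $\rho<1$ with $Q/\rho\subset Q'$. Let $f_1$ denote the function of intensity $1$. Since $\beta_n\le C^2\rho^{-2n}$, on $Q$ the function $Cf_1(z/\rho)$ has the law of $f$ plus an independent centred Gaussian function. Anderson's inequality therefore transfers the estimate to $f$. Finally, $|F|\simeq|f|$ on $Q$.
\end{proof}

\section{Proof of Theorem \ref{lattice}}\label{seclattice}
The hole probability is known from \cite{PV} for $L=1$ and from \cite{BNPS} for $L\ne1$. In our notation, as $R\to\infty$,
\begin{equation}\label{hole}
-\log\P[Z\cap B_R=\emptyset]\simeq
\begin{cases}Re^{LR},&L<1,\\ e^R,&L=1,\\ R^2e^R,&L>1.\end{cases}
\end{equation}
A hole around $\lambda$ forces a large displacement, so (b) follows.

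For (a), we build a random bipartite graph between $\Lambda$ and $Z$ that expands in measure, and apply the method of Lyons and Nazarov \cite{LN}. Exceptional vertices are given longer edges, in the spirit of \cite{ST,T}.

Fix a bounded Borel fundamental domain $\mathcal F\ni0$, and identify $\gamma\in\Gamma$ with the \emph{cell} $\gamma\mathcal F$. Each cell contains the same number $q$ of points of $\Lambda$. It contains $k(\gamma)$ zeroes, where $\E k(\gamma)=q$, and it is \emph{occupied} if $k(\gamma)\ge1$. Put
\[
d_\gamma=d(0,\gamma0),\qquad S_r=\{\gamma:d_\gamma\le r\},\qquad\#S_r\simeq e^r.
\]
A random set is \emph{equivariant} if it is a measurable $\Gamma$-equivariant function of $U$. The density of an equivariant set $\mathsf A\subset\Gamma$ is $m(\mathsf A)=\P[\mathrm{id}\in\mathsf A]$.

\begin{lemma}\label{occupied}
There is $\delta>0$ such that, with probability at least $1-C\exp(-ce^{\kappa r})$, at least $\delta\#S_r$ cells of $S_r$ are occupied.
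\end{lemma}

\begin{proof}
Let $M(t)$ be the mean of $|U|$ on $\partial B_t$. We claim that
\begin{equation}\label{circle}
\E e^{nM(t)}\le C^n\qquad\text{for }t\ge1\text{ and integers }1\le n\le e^{\kappa t}.
\end{equation}
As in \cite{BNPS}, take $n$ equally spaced points $z_j$ on $\partial B_t$. Put $x=|z_j|^2$, so that $1-x\simeq e^{-t}$. The covariance matrix of $(\hat f(z_j))$ is circulant, with eigenvalues
\[
n(1-x)^L\sum_{k\equiv l\bmod n}\beta_kx^k,\qquad0\le l<n.
\]
The terms with $2e^t\le k\le4e^t$ bound each eigenvalue below by a constant. The sequence $\beta_kx^k$ is unimodal, with sum $(1-x)^{-L}$ and maximum $O((1-x)^{\kappa-L})$. So each eigenvalue is at most $1+Cn(1-x)^\kappa\lesssim1$.

The density of the vector $(\hat f(z_j))$ at $v\in\mathbb C^n$ is therefore at most $C^ne^{-|v|^2/C}$. This gives $\E\exp\sum_j|U(z_j)|\le C^n$. Averaging over rotations and using Jensen's inequality proves \eqref{circle}.

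Let $h$ be a constant to be chosen, let $r$ be large, and put $r'=r-h-\diam\mathcal F$. For $x\in\partial B_{r'}$, let $Y(x)$ be $|U(x)|$ plus the mean of $|U|$ on $\partial B(x,h)$. Let $\bar Y$ be the mean of $Y$ on $\partial B_{r'}$. Then $\bar Y/2$ is an average of $M(t)$ against a deterministic probability measure on $[r'-h,r'+h]$. By \eqref{circle}, Jensen's inequality and Markov's inequality, there is a constant $A$, independent of $h$, such that
\[
\P[\bar Y>A]\le\exp\big(-\lfloor e^{\kappa(r'-h)}\rfloor\big).
\]

If $B(x,h)$ contains no zero, then $U(x)$ exceeds the mean of $U$ on $\partial B(x,h)$ by exactly $L\log\cosh(h/2)$. Fix $h$ so that this number is larger than $2A$. When $\bar Y\le A$, at least half of $\partial B_{r'}$ is within distance $h$ of a zero. This circle has length $\simeq e^r$, and each cell accounts for a bounded length of it. The cells involved belong to $S_r$, so the lemma follows.
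\end{proof}

The next lemma is a spectral gap estimate of the kind found in \cite{CHH}.

\begin{lemma}\label{gap}
Let $\alpha=\kappa/3$. For equivariant sets $\mathsf A,\mathsf B\subset\Gamma$ and $r\ge1$,
\[
\left|\E\Big[\mathbf 1_{\mathrm{id}\in\mathsf A}\frac{\#(\mathsf B\cap S_r)}{\#S_r}\Big]-m(\mathsf A)m(\mathsf B)\right|\lesssim e^{-\alpha r}\sqrt{m(\mathsf A)m(\mathsf B)} .
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ acts unitarily on the square integrable functions of $U$ with mean zero. Let $\mathcal A_r$ be the average of this action over $S_r$. It is self-adjoint, and we must show that $\|\mathcal A_r\|\lesssim e^{-\alpha r}$.

Centred polynomials $\phi$ in finitely many of the variables $|\hat f(z)|^2$ are dense, because these variables have a finite exponential moment. By Wick's formula,
\[
|\langle\gamma\phi,\phi\rangle|\le C_\phi e^{-Ld_\gamma/2}\le C_\phi e^{-\alpha d_\gamma}.
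\]
Now $e^{-d(x,y)}\simeq(1-|x|)(1-|y|)/|1-x\bar y|^2$. Since $2\alpha<1$, the angular means of $|1-x\bar y|^{-2\alpha}$ are bounded. Comparing the sum with an integral over a ball, we get
\[
\frac1{\#S_r}\sum_{\gamma'\in S_r}e^{-\alpha d_{\gamma\gamma'}}\le Ce^{-\alpha r}e^{-\alpha d_\gamma}.
\]
Iteration gives $\langle\mathcal A_r^{2n}\phi,\phi\rangle\le C_\phi(Ce^{-\alpha r})^{2n}$ for all $n$, with $C$ independent of $\phi$. So the spectral measure of $\phi$ is supported in $[-Ce^{-\alpha r},Ce^{-\alpha r}]$. The bound on $\|\mathcal A_r\|$ follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}(a)]
Let $r_0,r_1$ be large constants. Define $\rho(\gamma)$ as the least integer $r\ge r_0$ such that $k(\gamma)\le e^{\kappa r/2}$ and at least $\delta\#S_r$ cells of $\gamma S_r$ are occupied. Krishnapur \cite{K} proved that a fixed ball contains $n$ or more zeroes with probability at most $Ce^{-cn^2}$. Together with Lemma~\ref{occupied}, this gives
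\begin{equation}\label{rho}
\P[\rho(\gamma)>r]\le C\exp(-ce^{\kappa r}).
\end{equation}
Join a point of $\Lambda$ in the cell $\gamma$ to a zero in the cell $\gamma'$ whenever
\[
d(\gamma0,\gamma'0)\le\max(\rho(\gamma),\rho(\gamma'))+r_1 .
\]
By \eqref{rho} and a union bound over cells, the probability that a given $\lambda$ has an edge longer than $R$ is at most $C\exp(-ce^{\kappa R})$. In the same way, the graph is almost surely locally finite. It remains to find an equivariant perfect matching in it.

\emph{Expansion.} For an equivariant subset $X$ of $\Lambda$ or of $Z$, put $m(X)=\E\#(X\cap\mathcal F)/q$. Thus $m(\Lambda)=m(Z)=1$. We claim that the set $N(X)$ of neighbours of $X$ satisfies
\begin{equation}\label{expand}
m(N(X))\ge\min(2m(X),3/4).
\end{equation}
Let $\mathsf A_r$ consist of the cells that meet $X$ and have $\rho=r$. Let $\mathsf B$ consist of the occupied cells in $\bigcup_r\mathsf A_rS_r$. Whichever side $X$ lies on,
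\[
m(X)\le\sum_{r\ge r_0}e^{\kappa r/2}m(\mathsf A_r),\qquad m(N(X))\ge m(\mathsf B)/q .
\]
By the definition of $\rho$ and Lemma~\ref{gap},
\[
\delta m(\mathsf A_r)\le m(\mathsf A_r)m(\mathsf B)+Ce^{-\alpha r}\sqrt{m(\mathsf A_r)m(\mathsf B)}.
\]

Suppose that $m(\mathsf B)\le\delta/2$. Then $m(\mathsf A_r)\lesssim e^{-2\alpha r}m(\mathsf B)$. Since $2\alpha>\kappa/2$, a large choice of $r_0$ gives $m(X)\le m(\mathsf B)/2q$, and \eqref{expand} follows.

Suppose instead that $m(\mathsf B)>\delta/2$. Let $\mathsf A'$ be the set of cells $\gamma$ with $\gamma S_{r_1}\cap\mathsf B=\emptyset$. Lemma~\ref{gap} gives $m(\mathsf A')\lesssim e^{-2\alpha r_1}$. Every vertex on the side opposite to $X$ whose cell is outside $\mathsf A'$ belongs to $N(X)$. As $k(\mathrm{id})$ is integrable, a large choice of $r_1$ gives $m(N(X))\ge3/4$. This proves \eqref{expand}.

\emph{Matching.} We recall the argument of \cite{LN}. An augmenting path for a matching is an alternating path between two unmatched vertices. Starting from the empty matching, one can construct equivariant matchings $M_j$ with no augmenting path of length at most $2j+1$, each obtained from the previous one by flipping such paths \cite{EL}.

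To see this in our locally finite setting, note that $\Gamma$ acts freely on almost every $U$. The paths of length at most $2j+1$ can therefore be coloured equivariantly with countably many colours, so that intersecting paths have different colours. Run through the colours, each infinitely often, and flip the augmenting paths of the current colour. Every flip through a vertex uses up an unmatched vertex within distance $2j+1$ of it in the graph, so the procedure stabilises locally.

An equivariant matching preserves density. Hence the unmatched vertices of $M_j$ have the same density $\eps_j$ on both sides. Let $X_i\subset\Lambda$ be the set reached from unmatched points of $\Lambda$ by alternating paths of length at most $2i$. Define $Y_i\subset Z$ in the same way. For $i\le j$, every vertex of $N(X_i)$ is matched, and its partner lies in $X_{i+1}$. By \eqref{expand} and symmetry,
\[
m(N(X_i)),\ m(Y_i)\ge\min(2^i\eps_j,3/4).
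\]
For $i=\lfloor j/2\rfloor$, the sets $N(X_i)$ and $Y_i$ are disjoint, since a common vertex would give an augmenting path of length at most $4i+1$. Thus $\eps_j\le2^{-\lfloor j/2\rfloor}$.

The passage from $M_j$ to $M_{j+1}$ affects vertices of density $O((j+1)\eps_j)$. By the Borel--Cantelli lemma, the matchings $M_j$ converge almost surely to a perfect matching. This is $\Psi$.
\end{proof}

\section{Proof of Theorems \ref{basins} and \ref{sink}}\label{secflow}
The field $-\nabla U$ has divergence $L/2$, so the flow multiplies area by $e^{L\tau/2}$ in time $\tau$. In particular,
\begin{equation}\label{area}
\big|\{x:\text{the trajectory of $x$ stays in $B_R\setminus Z$ up to time $\tau$}\}\big|\le|B_R|e^{-L\tau/2}.
\end{equation}
By the Cauchy--Schwarz inequality, an arc that is traversed in time $\tau$, and along which $U$ falls by $h$, satisfies
\begin{equation}\label{length}
(\text{length})^2\le\tau h .
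\end{equation}
Covering $B_R$ by unit balls and using Gaussian concentration, we also have
\begin{equation}\label{sup}
\P\big[\sup_{B_R}|\hat f|>M\big]\le Ce^{R-cM^2}.
\end{equation}

Our first proposition shows that long trajectories are rare.

\begin{prop}\label{long}
For large $R$, the probability that an arc of a trajectory joins $B_1$ to $\partial B_R$ is at most $\exp(-cR\log^2R)$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be such an arc, which we may take inside $\overline{B_R}$. By \eqref{sup} we may assume that $|\hat f|\le R^{2/3}$ there. Since $|\hat f|$ is monotone along $\mathcal C$,
\begin{equation}\label{flat}
\int_{\mathcal C}|Df|\le2R^{2/3}.
\end{equation}

\emph{Step 1: choice of centres.} Fix a maximal $1$-separated set in $\D$, and let $\mathcal N$ consist of its points within distance $1$ of $\mathcal C$. Put $m=\lfloor R/20\rfloor$. We claim that $\mathcal N$ contains points $w_1,\dots,w_m$ with
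\begin{equation}\label{sparse}
d(w_i,w_j)\ge8\quad(i\ne j),\qquad\max_i\sum_je^{-\kappa d(w_i,w_j)/2}\lesssim1,
\end{equation}
and that this sequence can be taken from a deterministic family of size at most $R^{CR}$.

Let $\varrho=(2/\kappa)\log R$. Start with a point $v_1\in\mathcal N\cap B_2$. As long as possible, add a point of $\mathcal N$ whose distance from the set already chosen lies in $[\varrho,\varrho+2]$. Stop if $m$ points have been chosen. There are at most $R^{CR}$ possible outcomes. If we reach $m$ points, they satisfy \eqref{sparse}.

Otherwise, because $\mathcal C$ is connected, $\mathcal N$ is covered by the balls $B(v_i,\varrho)$. These contain at most $R^C$ points of the separated set. In this case choose $w_j\in\mathcal N$ within distance $1$ of a point of $\mathcal C\cap\partial B_{10j}$. These points satisfy \eqref{sparse}, and there are again at most $R^{CR}$ choices.

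The factor $R^{CR}$ is negligible, so from now on we fix the $w_j$.

\emph{Step 2: good centres.} Let $M_j=\sup_{B(w_j,4)}|\hat f|$. The seminorm $(\sum M_j^2)^{1/2}$ of $f$ has expectation $O(\sqrt m)$. It is bounded on the unit ball of $H$. Indeed, by \eqref{sparse} and Schur's test, the Gram matrix of any vectors $k_{z_j}$ with $z_j\in B(w_j,4)$ has bounded norm. Gaussian concentration now gives $\sum M_j^2\le R\log^4R$, outside an event of probability $\exp(-cR\log^4R)$.

Combining this with \eqref{flat}, we find at least $m/2$ \emph{good} indices $j$, for which
\[
M_j\lesssim\log^2R,\qquad\int_{\mathcal C\cap B(w_j,3)}|Df|\lesssim R^{-1/3}.
\]
At the cost of a factor $2^m$, we fix the set of good indices.

\emph{Step 3: counting tuples.} Put $\eta=R^{-1/4}$ and $k=\lfloor\eps\log R\rfloor$, with $\eps$ small. For good $j$ and $1\le l\le k$, let
\[
A_{jl}=\Big\{z:1+\frac{2l-1}k<d(z,w_j)<1+\frac{2l}k\Big\}.
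\]
The arc $\mathcal C$ crosses each of these annuli. The part of $\mathcal C\cap B(w_j,3)$ on which $|Df|>\eta$ has length $O(R^{-1/12})$. So for at least half of the radii in $A_{jl}$, the corresponding circle contains a point where $|Df|\le\eta$. By Cauchy's estimates, $|Df|$ has Lipschitz constant $O(\log^2R)$ on $B(w_j,3)$. Hence
\[
|\{z\in A_{jl}:|Df(z)|\le2\eta\}|\gtrsim\eta/\log^3R .
\]

Let $n\ge km/2$ be the number of annuli. Let $V$ be the volume of the set of tuples in $\prod A_{jl}$ with $|Df|\le2\eta$ at every coordinate. On the event under consideration, $V\ge(c\eta/\log^3R)^n$.

For any tuple in $\prod A_{jl}$, the points in $A_{jl}$ and $A_{jl'}$ are at least $|l-l'|/k$ apart. With \eqref{sparse}, this gives $\mathcal E\lesssim kn$ and $\Sigma\lesssim k$. Lemma~\ref{det} then gives $\E V\le(e^{Ck}\eta^2)^n$. By Markov's inequality, our event has probability at most
\[
(Ce^{Ck}\eta\log^3R)^n\le R^{-n/8},
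\]
provided $\eps$ is small enough. Since $n\gtrsim R\log R$, the proof is complete.
\end{proof}

Both lower bounds come from one construction, which produces a long and slow channel leading to a zero.

\begin{prop}\label{channel}
Let $I$ be a compact interval containing $[0,1]$ in its interior. Let $\sigma\in C^2(I)$ satisfy $\sigma>0$ and $\sigma'<0$. Put $s(t)=\lambda\sigma(t/R)$, where $\lambda=1$ or $\lambda=R^{1/3}$.

For every $\eps>0$ there is a ball $W$ with the following property. For large $R$, with probability at least
\[
\exp\Big(-(a+\eps)\int_0^R(s(t)+2\log R)^2\,dt\Big),
\]
the ball $W$ lies in a single basin, and the set of $x\in B_{R+5}$ in this basin with $d(x,T(x))>R$ has area at least
\[
\exp\Big(-(1+\eps)\frac L2\int_0^R\frac{dt}{|s'(t)|}\Big).
\]
\end{prop}

\begin{proof}
Work in strip coordinates, and take $\ell,w$ from Lemma~\ref{small} applied with $\eps/2$. Let $\mathcal T=\{-2\le t\le R+5,\ |y|\le w\}$, and define
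\[
G(\zeta)=\int_{RI}e^{-s(u)}\cosh^{-L}\frac{\zeta-u}2\,du,\qquad F_0=\tanh(\zeta/2)\,G .
\]
The function $G$ is an integral of reproducing kernels. Since $s\ge0$, its squared norm is $O(R)$. Multiplication by $z$ is bounded on $H$, so $\|F_0\|^2\lesssim R$ as well.

We have $|s'|\simeq\lambda/R\to0$, and $s'(t+v)/s'(t)\to1$ uniformly for bounded $v$. The integral $c_L=\int_{\mathbb R}\cosh^{-L}((iy-v)/2)\,dv$ is positive and independent of $y$. Dominated convergence therefore gives, uniformly on $\mathcal T$,
\begin{equation}\label{G}
G=(1+o(1))c_Le^{-s(t)},\qquad G'/G=(1+o(1))|s'(t)| .
\end{equation}
For the second formula we first integrate by parts. The boundary terms are $O(e^{-cR})$.

Consider the event that $|F-F_0|\le R^{-2}e^{-s(t)}$ on $\mathcal T$. By the Cameron--Martin formula and symmetry, its probability is at least $e^{-\|F_0\|^2}$ times the probability of the same event with $F_0$ replaced by $0$. Cut $\mathcal T$ into blocks of length $\ell$. The Gaussian correlation inequality \cite{R} says that symmetric convex events are positively correlated. Applying it together with Lemma~\ref{small} gives the required lower bound on the probability. We now work on this event.

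By \eqref{G} and Cauchy's estimates, for $1\le t\le R+4$ and $|y|\le w/2$,
\[
\frac{F'}F=\frac1{\sinh\zeta}+(1+o(1))|s'(t)|,\qquad\operatorname{Re}\frac1{\sinh\zeta}>0 .
\]
By \eqref{strip}, the reversed flow is
\[
\dot t=\cos^2y\,\operatorname{Re}(F'/F),\qquad\dot y=-\cos^2y\,\big(\operatorname{Im}(F'/F)+\tfrac L2\tan y\big).
\]
Fix a small $w'\le w/2$, and then a large $t_0$. For large $R$, in the rectangle $t_0\le t\le R+4$, $|y|\le w'$, we have
\begin{equation}\label{speed}
(1+\eps/2)^{-1}|s'(t)|\le\dot t\le1,
\end{equation}
and the reversed flow points inwards on the sides $y=\pm w'$.

On $-2\le t\le t_0+3$, $|y|\le w$, the function $F/G(0)$ converges uniformly to $\tanh(\zeta/2)$. Away from the zeroes, the smooth field $-\nabla|\hat f|^2$ has the same oriented trajectories as $-\nabla U$. After normalisation it converges in $C^1$ near the segment $[0,t_0+2]$. The limiting field has a nondegenerate sink at $0$, and it carries the point $t_0+1$ to this sink along the real axis. These properties are stable under small $C^1$ perturbations. Hence there is a small ball $W$ about $t_0+1$, independent of $R$ and contained in the rectangle, that lies in the basin of a zero $z_0=o(1)$.

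Run the reversed flow from $W$. By \eqref{speed}, each trajectory lies in $\{R+2\le t\le R+3,\ |y|\le w'\}$ at some integer time not exceeding
\[
\tau_*=1+(1+\eps/2)\int_0^{R+3}\frac{dt}{|s'(t)|}.
\]
This time is the same on a subset of $W$ of area at least $|W|/\tau_*$. The image of that subset has area at least $|W|\tau_*^{-1}e^{-L\tau_*/2}$. It lies in $B_{R+5}$, in the basin of $z_0$, and at distance more than $R$ from $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basins}]
By Proposition~\ref{long} and invariance, almost surely the trajectories that meet any given unit ball are uniformly bounded. So every basin is bounded. By \eqref{area}, almost every trajectory ceases to exist in finite time. Being bounded, it then ends at a zero. Thus the basins cover $\D$ up to a null set.

Let $N$ be a ball about a zero, so small that $\nabla U$ points outwards on $\partial N$. The flux of $\nabla U$ through $\partial N$ is $2\pi-\frac L2|N|$. The rest of the basin is swept out by $\partial N$ under the reversed flow, which exists for all time. The basin therefore has area
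\[
|N|+\Big(2\pi-\frac L2|N|\Big)\int_0^\infty e^{-L\tau/2}\,d\tau=\frac{4\pi}L .
\]

If $\diam\mathcal B(0)>2R$, then some trajectory of diameter at least $R$ meets $B_{R+1}$. This is either the trajectory of $0$, or another one that ends at $T(0)$. Cover $B_{R+1}$ by $O(e^R)$ unit balls and apply Proposition~\ref{long} with $R/3$ in place of $R$. This gives the upper bound on the probability. The lower bound follows from Proposition~\ref{channel} with $\lambda=1$, on moving the centre of $W$ to the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sink}]
Let $p(R)=\P[d(0,T(0))>R]$, and define $\sigma_*$ by $\sigma_*^3=3L/(2a)$. The constant in the theorem equals $\frac35a\sigma_*^2$. By invariance, for every $r>0$,
\begin{equation}\label{inv}
p(R)=|B_r|^{-1}\,\E\,|\{x\in B_r:d(x,T(x))>R\}| .
\end{equation}

\emph{Lower bound on $p$.} Apply \eqref{inv} with $r=R+5$, and Proposition~\ref{channel} with $\lambda=R^{1/3}$. Letting $\eps\to0$, we get
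\[
\limsup_{R\to\infty}\frac{-\log p(R)}{R^{5/3}}\le\int_0^1\Big(a\sigma^2+\frac L{2|\sigma'|}\Big)\,du .
\]
Consider the decreasing profile whose inverse $u(\sigma)$ satisfies
\[
|u'(\sigma)|=a(\sigma_*^2-\sigma^2)/L,\qquad0\le\sigma\le\sigma_*.
\]
The integral of $|u'|$ is $1$, and the right-hand side above equals
\[
\frac{a^2}{2L}\int_0^{\sigma_*}(\sigma_*^4-\sigma^4)\,d\sigma=\frac35a\sigma_*^2 .
\]
Restricting $u'$ to $[\eps,\sigma_*-\eps]$ and renormalising gives admissible profiles whose costs converge to this value.

\emph{Upper bound on $p$.} Let $R$ be a large integer. By \eqref{inv}, it suffices to bound the expected area of the set of $x\in B_1$ whose trajectories leave $B_{R+1}$. Let $\tau(x)$ be the first time at which such a trajectory meets $\partial B_R$.

\emph{Step 1: reductions.} We discard several contributions of size at most $e^{-cR^2}$. By \eqref{sup} we may assume that $|\hat f|\le R$ on $B_{R+2}$. By \eqref{area} we may assume that $\tau(x)\le R^2$.

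Suppose that $U\le-s\le0$ on a continuum of diameter at least $1$ that contains a point $y\in\overline{B_R}$. Beurling's estimate bounds the harmonic measure of $\partial B(y,1/2)$, seen from $z$ in the complement of the continuum, by $C\sqrt{d(y,z)}$. Moving $y$ to the origin and using the subharmonicity of $\log|f|$, we obtain
\begin{equation}\label{beurling}
U(z)\le-s\big(1-C\sqrt{d(y,z)}\big)+\log R+C,\qquad z\in B(y,1/4).
\end{equation}
If $s=R$, then $U\le-R/2$ on one of $O(e^R)$ deterministic balls of a fixed small radius. For such a ball centred at $0$, Cauchy's estimates give $|\xi_n|\le e^{-R/4}$ for all $n\le cR$. This has probability at most $e^{-cR^2}$. So we may assume that no such continuum exists with $s=R$.

The part of the trajectory after time $\tau(x)$ has diameter at least $1$. Consequently $U>-R$ up to time $\tau(x)$. By \eqref{length}, the trajectory has length at most $2R^{3/2}$ up to that time.

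\emph{Step 2: profiles.} Fix a large integer $J$. Put $h=\sigma_*R^{1/3}/J$ and $s_i=ih$ for $-1\le i\le J$. Let $r_i$ be the integer part of the greatest distance from $0$ attained, up to time $\tau(x)$, at a point where $U\ge-s_i$. Set $r_i=0$ if there is no such point. In particular $r_{-1}=0$, since $h>\log R$. Set $r_{J+1}=R$ and $\Delta_i=r_{i+1}-r_i$, so that $\sum_{i=-1}^J\Delta_i=R$.

There are at most $(R+1)^{J+1}$ profiles $(r_i)$, so we may fix one. While $-U$ lies between $s_i$ and $s_{i+1}$, the trajectory covers a distance of at least $\Delta_i-1$. By \eqref{length} and \eqref{area}, the points $x$ with this profile have area at most
\begin{equation}\label{timecost}
\exp\Big(-\frac L{2h}\sum_{i=-1}^{J-1}\Delta_i^2+O(R)\Big),
\end{equation}
whatever the function $f$.

\emph{Step 3: the probability of a profile.} We show that the probability that some $x$ satisfying our reductions has this profile is at most
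\begin{equation}\label{fieldcost}
\exp\Big(-a\sum_{i=1}^Js_i^2\Delta_i+O(R^{3/2})\Big).
\end{equation}
For $1\le i\le J$, take a maximal arithmetic progression of radii in $[r_i+1,r_{i+1}]$ with step $1/(as_i)$, and call it the $i$th block. It has $n_i=as_i\Delta_i+O(R^{1/3})$ terms. The total number of radii is $n\lesssim R^{4/3}$.

Fix a net of spacing about $1/R$ on each of the corresponding circles. Let $z_1,\dots,z_n$, in order of radius, be the net points nearest to the places where the trajectory first meets these circles. From the moment it meets a circle of the $i$th block, the trajectory satisfies $U\le-s_i$. So \eqref{beurling} gives
\begin{equation}\label{values}
|\hat f(z_j)|\le R^Ce^{-s_i}\qquad\text{for $z_j$ in the $i$th block}.
\end{equation}

We count the possible sequences $(z_j)$. The integers $l_j=\lceil d(z_j,z_{j+1})\rceil$ have sum $O(R^{3/2})$, so there are $\exp(O(R^{3/2}))$ choices for them. Given $z_j$ and $l_j$, there are $O(Re^{l_j})$ choices for $z_{j+1}$. There are $O(Re^R)$ choices for $z_1$. In total there are $\exp(O(R^{3/2}))$ sequences.

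Fix one of them. The distance between two of its points is at least the difference of their radii. By the monotonicity of $\psi$, a point of the $i$th block contributes at most $as_i\int\psi=s_i$ to $\mathcal E$ through pairs within its block. Different blocks are separated by distance at least $1$, so pairs from different blocks contribute $O(R^{2/3})$ in total. Also $\Sigma\le n$. By Lemma~\ref{det}, the probability of \eqref{values} is at most
\[
\exp\Big(\sum_{i=1}^Jn_i(s_i-2s_i)+O(n\log R+R^{2/3})\Big).
\]
Summing over the sequences proves \eqref{fieldcost}.

\emph{Step 4: optimisation.} For $-1\le i<J$, put $q_i=a(s_J^2-(s_i)_+^2)$. Then
\[
\frac{L\Delta_i^2}{2h}\ge q_i\Delta_i-\frac{hq_i^2}{2L}.
\]
Adding the exponents in \eqref{timecost} and \eqref{fieldcost}, we find that for every profile
\begin{align*}
\frac L{2h}\sum_{i=-1}^{J-1}\Delta_i^2+a\sum_{i=1}^Js_i^2\Delta_i
&\ge as_J^2R-\frac h{2L}\sum_{i=-1}^{J-1}q_i^2\\
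&=\Big(a\sigma_*^2-\frac{a^2}{2L}\int_0^{\sigma_*}(\sigma_*^2-\sigma^2)^2\,d\sigma+O(1/J)\Big)R^{5/3}\\
&=\Big(\frac35a\sigma_*^2+O(1/J)\Big)R^{5/3}.
\end{align*}
Letting $R\to\infty$ and then $J\to\infty$ completes the proof.
\end{proof}

\end{document}
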